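\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf 1}

\title{False discovery control after randomized selection\\ with applications to cross-validation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selective $p$-values are valid one at a time, but conditioning on selection makes them dependent. Markovic, Xia and Taylor (2017) left open whether they can be used in the Benjamini--Hochberg (BH) procedure. We give guarantees for Gaussian data and every convex selection event with Gaussian randomization, however rare or complicated. The bounds depend on the problem only through the number $m$ of selected parameters and $\kappa=(1+\tau^{-2})\lambda_{\max}$, where $\tau$ is the randomization scale and $\lambda_{\max}$ is the largest eigenvalue of the pre-selection correlation matrix. For every signal, the excess of the conditional false discovery rate over the nominal level, integrated over levels, is $O(\kappa(\log\log m)^3/\log m)$. At a fixed level, the false discovery proportion concentrates once the number of discoveries is large compared with $\kappa$, and this condition cannot be weakened. A modified step-up rule controls the false discovery rate in finite samples. For the randomized Lasso, with any number of predictors, the concentration result survives choosing the penalty by ordinary cross-validation.
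\end{abstract}

\section{Introduction}

\emph{Selective inference} attaches a $p$-value to each variable retained by a model selection procedure, by conditioning on the outcome of that procedure \cite{FST,Lee}. Randomizing the selection makes these tests more powerful \cite{TT}. Markovic, Xia and Taylor \cite{MXT} used randomization to handle cross-validation, AIC and other rules that minimize a criterion.

An analyst who holds many such $p$-values still has to decide which variables to report. The usual choice is the BH procedure \cite{BH}. It performed well in the simulations of \cite{MXT}, where its theory was left as an open problem. The difficulty is that each $p$-value is a ratio of integrals over the selection region, and each depends on all the target statistics. They can be dependent even for an orthogonal design, and there is no reason for the positive dependence condition of \cite{BY} to hold. The bound of \cite{BY} for arbitrary dependence loses a factor $\log m$.

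We show that randomization limits the dependence that convex selection can create. This has three consequences.

\begin{enumerate}
\item \textbf{BH at a fixed level:} The false discovery proportion (FDP) concentrates when there are many more than $\kappa$ discoveries. With no condition on the discoveries, the factor $\log m$ is replaced by $\log(\kappa/q)+O(1)$ at level $q$. Asymptotic results for dependent $p$-values, such as \cite{STS}, assume that the empirical distribution of the null $p$-values converges. Here we prove it, uniformly over selection events.

\item \textbf{BH for an arbitrary signal:} Our main result is that, for bounded or slowly growing $\kappa$, BH with an arbitrarily small random perturbation of its level controls the conditional false discovery rate (FDR) as $m\to\infty$. This holds uniformly over signals and selection events.

Earlier guarantees concern other procedures or hypotheses. Knockoffs \cite{BC} use different statistics. The independent selective $p$-values of \cite{FTTT} test a nested sequence of models. Conditional calibration \cite{FL} gives exact FDR control under known dependence by recalibrating the threshold of each hypothesis, and does not bound the error of BH in our setting.

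\item \textbf{Cross-validated randomized Lasso:} Ignoring cross-validation can invalidate individual $p$-values \cite{MXT,HL}, and adjusting for it takes extra conditioning or sampling \cite{Loftus,MXT,HL}. We show that FDP control needs no adjustment when the number of discoveries is large compared with $\kappa$ times the squared logarithm of the grid size.
\end{enumerate}

The proofs write a sum of functions of the pivots as the divergence of a vector field whose derivative is controlled by the randomization. Conditionally centered sums have been studied by Stein's method in \cite{Chatterjee}. The general identities and transport inequalities we use are standard, and are identified where they occur.

\subsection{Outline}
Section~\ref{sec:frame} gives the framework and the concentration theorem for pivots. Sections~\ref{sec:fixed} and~\ref{sec:main} treat BH, and Section~\ref{sec:cv} treats the Lasso. All proofs are in the appendix. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

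\section{General framework}\label{sec:frame}

We work with three objects, conditionally on any nuisance statistics that are independent of the target before selection.

\begin{itemize}
\item The \emph{target statistic} $T\in\mathbb R^m$ has law $\mathcal N(\theta,\Sigma)$ before selection, with $\Sigma$ known and invertible.

\textbf{Example:} $T$ is the least squares estimator in a selected model with $m$ predictors.

\item The \emph{selection probability} $\Pi(t)$ is the probability, over the randomization, of the observed selection given $T=t$.

\item The \emph{post-selection law} $\PP^*$ has density proportional to $\Pi$ times the $\mathcal N(\theta,\Sigma)$ density.
\end{itemize}

We make one assumption, in force in Sections~\ref{sec:frame}--\ref{sec:main}.
\begin{itemize}
\item \textbf{Curvature assumption:} $\log\Pi$ is twice continuously differentiable and, for some $\tau>0$,
\[
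-\tau^{-2}\Sigma^{-1}\preceq\nabla^2\log\Pi\preceq0 .
\]
\end{itemize}
Let $\lambda_{\max}$ be the largest eigenvalue of the correlation matrix of $\Sigma$, and set
\[
\kappa=(1+\tau^{-2})\lambda_{\max}.
\]

\begin{lemma}[Convex selection with Gaussian randomization]\label{lem:convex}
Suppose the selection event is $\{\Gamma T+\omega\in\mathcal C\}$ and has positive probability. Here $\Gamma$ is a matrix, $\mathcal C$ is a convex Borel set, and $\omega\sim\mathcal N(0,\Omega)$ is independent of $T$. If $\Omega\succeq\tau^2\Gamma\Sigma\Gamma^\top$, then the curvature assumption holds.
\end{lemma}

This covers the Gaussian limit laws derived in \cite{MXT} for the randomized Lasso with randomized cross-validation and for randomized AIC, when the randomizations are Gaussian and are integrated out.

\subsection{Selective pivots}
Under $\PP^*$, the law of $T_j$ given $T-\Sigma e_jT_j/\Sigma_{jj}$ depends on $\theta$ only through $\theta_j$. Let $U_j(\vartheta)$ be its distribution function when $\theta_j=\vartheta$, evaluated at the observed $T_j$. The \emph{pivot} $U_j=U_j(\theta_j)$ is uniform on $(0,1)$. The equal-tailed \emph{selective $p$-value} for $\theta_j=0$ is
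\[
p_j=2\min\{U_j(0),1-U_j(0)\}.
\]
For $J\subset\{1,\dots,m\}$, let $N_J(s)$ be the number of $j\in J$ with $2\min(U_j,1-U_j)\le s$.

\begin{theorem}[Joint behavior of the pivots]\label{thm:pivots}
\leavevmode
\begin{enumerate}
\item[(a)] For all $g_1,\dots,g_m\in L^2(0,1)$,
\[
\Var^*\Big(\sum_jg_j(U_j)\Big)\le C\kappa\sum_j\Var^*\big(g_j(U_j)\big).
\]
\item[(b)] For every $J$ and all $\varepsilon,s_0\in(0,1]$,
\[
\PP^*\Big\{\sup_{s_0\le s\le1}\frac{\big|N_J(s)-|J|s\big|}{ms}>\varepsilon\Big\}
\le\frac C\varepsilon\exp\Big(-c\varepsilon\sqrt{ms_0/\kappa}\Big).
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks}
\begin{itemize}
\item[--] Without selection, linear functions of the $T_j$ already force the factor $\lambda_{\max}$ in (a). Selection multiplies it by at most $C(1+\tau^{-2})$. Neither the probability of the event nor its number of constraints appears.
\item[--] The number of equal-tailed $1-\alpha$ selective intervals that miss their targets is $N_{\{1,\dots,m\}}(\alpha)$. The realized non-coverage proportion is therefore $\alpha+O_P(\sqrt{\alpha\kappa/m})$.
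\end{itemize}

\section{BH at a fixed level}\label{sec:fixed}

A step-up rule with critical values $t_1\le\dots\le t_m$ rejects the $R$ smallest $p$-values, where $R=\max\{k:p_{(k)}\le t_k\}$ and $\max\emptyset=0$. BH at level $q\in(0,1)$ takes $t_k=qk/m$. Let $H_0=\{j:\theta_j=0\}$ and $\pi_0=|H_0|/m$. The FDP is the number of rejections in $H_0$ divided by $\max(R,1)$. For BH we write $\FDR(q)=\EE^*[\FDP]$, which is conditional on selection.

\begin{theorem}[FDP and FDR at a fixed level]\label{thm:fixed}
\leavevmode
\begin{enumerate}
\item[(a)] For BH, every integer $r\ge1$ and every $\varepsilon\in(0,1]$,
\[
\PP^*\{|\FDP-\pi_0q|>\varepsilon q,\ R\ge r\}\le\frac C\varepsilon\exp\Big(-c\varepsilon\sqrt{qr/\kappa}\Big).
\]
\item[(b)] For every $m$ and $\theta$, $\FDR(q)\le q\{\log(\kappa/q)+C\}$.
\item[(c)] There is an absolute constant $C_1$ with the following property. Let $\varepsilon\in(0,1/3]$ and $r=\lceil C_1\kappa/(q\varepsilon^3)\rceil$. The step-up rule with
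\[
t_k=\frac{\varepsilon qk}{m(1+\log r)}\quad(k<r),\qquad t_k=\frac{(1-2\varepsilon)qk}m\quad(k\ge r)
\]
has $\EE^*[\FDP]\le q$ for every $m$ and $\theta$.
\end{enumerate}
\end{theorem}

The rule in (c) agrees with BH at level $(1-2\varepsilon)q$ whenever the latter makes at least $r$ discoveries, and $r$ does not depend on $m$. The next result gives a condition on the signal that produces many discoveries.

\begin{corollary}[Enough strong signals]\label{cor:power}
Suppose that $s\ge1$ coordinates satisfy
\[
|\theta_j|/\sqrt{\Sigma_{jj}}\ge(1+\tau^{-2})^{1/2}\Big\{1+\Phi^{-1}\Big(1-\frac{qs}{4m}\Big)\Big\},
\]
where $\Phi$ is the standard normal distribution function. Then BH has $\PP^*\{R<s/2\}\le C\kappa/s$. In particular, if $q$ is fixed and $s/\kappa\to\infty$, then $\FDP-\pi_0q\to0$ in probability and $\FDR(q)-\pi_0q\to0$.
\end{corollary}

For bounded $\lambda_{\max}$ and signals of this strength, the randomization variance $\tau^2$ may thus tend to zero, provided $s\tau^2\to\infty$. This dependence on $\tau$ is necessary even for an orthogonal design.

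\begin{proposition}[Sharpness]\label{prop:sharp}
Let $\Sigma=I$. If $m\tau^2\ge1$, the factor $C\kappa$ in Theorem~\ref{thm:pivots}(a) cannot be replaced by any number below $\kappa/2$. Moreover, for every $q<1/3$ and $A>0$ there is a sequence of problems as in Lemma~\ref{lem:convex}, with $m\to\infty$, for which BH satisfies
\[
\liminf\PP^*\{\FDP\ge1/3,\ R\ge A\kappa\}>0 .
\]
\end{proposition}

\section{BH for an arbitrary signal}\label{sec:main}

With few discoveries the FDP does not concentrate, and the dependence between null and non-null $p$-values matters. The next theorem covers this case along with all others.

\begin{theorem}[FDR control for every signal]\label{thm:main}
For every $m\ge3$ and every $\theta$,
\[
\int_0^1\big(\FDR(q)-\pi_0q\big)_+\,dq\le C\,\frac{\kappa(\log\log m)^3}{\log m}.
\]
Consequently, if $0<\delta\le q$ and BH is run at a level drawn independently and uniformly from $[q-\delta,q]$, its conditional FDR is at most
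\[
\pi_0q+C\,\frac{\kappa(\log\log m)^3}{\delta\log m}.
\]
\end{theorem}

Here is the idea. FDR control follows if moving a null statistic further into its tail does not increase the other $p$-values. We prove an approximate form of this property. The gradient of a given $\log p_j$ has controlled norm, so it cannot be large in many coordinates. There are many moderately extreme nulls, so a typical one has little effect on $p_j$. Moving that null to the far tail covers a distance of only $O(\log\log m/\sqrt{\log m})$. Over such a distance, the curvature assumption keeps the derivative of $\log p_j$ nearly constant.

\medskip
\noindent\textbf{Remark}\quad We have not proved that the averaging over $q$ can be removed. For a single deterministic level and an unrestricted signal, our guarantees are parts (b) and (c) of Theorem~\ref{thm:fixed}.

\section{Inference after cross-validated randomized Lasso}\label{sec:cv}

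Let $y\sim\mathcal N(\mu,\sigma^2I_n)$, with $\sigma$ known and $\mu$ arbitrary. Let $X$ be a fixed $n\times p$ matrix, with no restriction on $p$. The randomized Lasso minimizes
\[
\tfrac12\|y-X\beta\|_2^2+\lambda\|\beta\|_1+\tfrac\nu2\|\beta\|_2^2-\omega^\top\beta,
\]
where $\nu>0$ and $\omega\sim\mathcal N(0,\Omega)$ is independent of $y$. By the KKT conditions, the active set and signs equal $(E,s_E)$ exactly when $X^\top y+\omega$ lies in the convex set
\[
\big\{(X^\top X+\nu I)\beta+\lambda z:\ \mathrm{sign}(\beta_E)=z_E=s_E,\ \beta_{-E}=0,\ \|z_{-E}\|_\infty\le1\big\}.
\]

Suppose $X_E$ has full column rank, and let $P_E$ be the projection onto its range. Take $T=(X_E^\top X_E)^{-1}X_E^\top y$, so that $m=|E|$, and condition on $y-P_Ey$. Lemma~\ref{lem:convex} applies with $\Gamma=X^\top X_E$ whenever $\Omega\succeq\tau^2\sigma^2X^\top P_EX$. The choice $\Omega=\tau^2\sigma^2X^\top X$ works for every $E$. Then $\kappa$ is at most $1+\tau^{-2}$ times the condition number of $X_E^\top X_E$. All the preceding results thus hold for fixed $\lambda$. We set $\kappa=\infty$ if $X_E$ is rank deficient or no such $\tau>0$ exists.

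\begin{corollary}[Cross-validation without adjustment]\label{cor:cv}
Let $\hat\lambda$ be chosen from a fixed finite grid $\Lambda$ by any rule, for example ordinary $K$-fold cross-validation. Compute the selective $p$-values as if $\hat\lambda$ had been fixed, and apply BH. Let $\FDP$, $R$, $\pi_0$ and $\kappa$ refer to this run. For $\varepsilon\in(0,1]$, $\kappa_0\ge1$ and every integer $r\ge1$,
\[
\PP\{|\FDP-\pi_0q|>\varepsilon q,\ R\ge r,\ \kappa\le\kappa_0\}
\le\frac{C|\Lambda|}\varepsilon\exp\Big(-c\varepsilon\sqrt{qr/\kappa_0}\Big).
\]
\end{corollary}

This probability is unconditional. The corollary needs neither randomization nor approximate normality of the cross-validation curve.

\section{Conclusion}

Gaussian randomization limits the dependence among selective $p$-values, whatever the convex selection event. This is enough to give FDP and FDR guarantees for BH and, when there are many discoveries, to leave cross-validation unadjusted.

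The results assume a Gaussian target with known covariance. They do not cover conditioning on non-convex events, such as a Lasso model without its signs. We have not optimized the constants, and the rate in Theorem~\ref{thm:main} is slow, so we do not claim that the bounds are numerically informative for moderate $m$.

\appendix
\section{Proofs}

We use three standard facts.
\begin{enumerate}
\item[(F1)] Marginals of log-concave functions are log-concave \cite{Pre}.
\item[(F2)] Let $e^{-v}$ be a density on $\mathbb R$ with $1\le v''\le b$. The increasing map $\mathcal T$ that carries $\mathcal N(0,1)$ to it satisfies $b^{-1/2}\le\mathcal T'\le1$ \cite{Caf}.
\item[(F3)] If $0\preceq\nabla^2V\preceq\kappa I$, then \cite[Theorem 2.1.5]{Nes}
\[
|\nabla V(x)-\nabla V(x')|^2\le2\kappa\{V(x)-V(x')-\langle\nabla V(x'),x-x'\rangle\}.
\]
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
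Write $\omega=\tau\Gamma\xi+\omega'$ in law, with $\xi\sim\mathcal N(0,\Sigma)$ and $\omega'$ an independent Gaussian vector. By (F1), $\psi(y)=\PP\{\Gamma y+\omega'\in\mathcal C\}$ is log-concave, and so is $\Pi(t)=\EE\psi(t+\tau\xi)$. Also, $\Pi(t)\exp\{t^\top\Sigma^{-1}t/(2\tau^2)\}$ is a Laplace transform of a nonzero positive measure. It is therefore positive, smooth and log-convex.
\end{proof}

\subsection{Derivatives of a pivot}

Rescale so that $\Sigma_{jj}=1$, and put $x=\Sigma^{-1}T$. Under $\PP^*$, $x$ has density $e^{-V}$, where
\[
V(x)=\tfrac12x^\top\Sigma x-\theta^\top x-\log\Pi(\Sigma x)+\text{const}.
\]
The curvature assumption gives $\Sigma\preceq\nabla^2V\preceq(1+\tau^{-2})\Sigma$. Hence
\begin{equation}\label{eq:hess}
0\preceq\nabla^2V\preceq\kappa I,\qquad1\le\partial_j^2V\le1+\tau^{-2}.
\end{equation}
Conditioning on $T-\Sigma e_jT_j$ is the same as conditioning on $x_{-j}$, and then $T_j-x_j$ is constant. So $U_j=U_j(x)$ is the conditional distribution function of $x_j$ given $x_{-j}$, evaluated at $x_j$. Let $f_j=\partial_jU_j$ be the conditional density, and set
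\[
\rho(u)=\min(u,1-u),\qquad\rho_j=\rho(U_j),\qquad\ell_j=\log(1/\rho_j)\ge\log2 .
\]

\begin{lemma}\label{lem:line}
At every $x$,
\begin{enumerate}
\item[(i)] $f_j\ge c\rho_j\sqrt{\ell_j}$;
\item[(ii)] $|\nabla\log f_j|\le C\sqrt{\kappa\ell_j}$ and $|\nabla U_j|\le C\rho_j\sqrt{\kappa\ell_j}$;
\item[(iii)] $|\partial_i^2\log U_j|\le\kappa$ and $|\partial_i^2\log(1-U_j)|\le\kappa$ for $i\ne j$.
\end{enumerate}
The same statements hold for $U_j(0)$, with $f_j,\rho_j,\ell_j$ defined from it.
\end{lemma}

\begin{proof}
Differentiation under the integrals below is justified by the Gaussian decay of $e^{-V}$ and the linear growth of $\nabla V$. The last sentence of the lemma follows because changing $\theta_j$ leaves \eqref{eq:hess} unchanged.

(i) By (F2), $f_j\ge\varphi(\Phi^{-1}(U_j))\ge c\rho_j\sqrt{\ell_j}$, where $\varphi=\Phi'$.

(ii) Fix $x_{-j}$, and let $x^\circ$ minimize $V$ on this line. By log-concavity, $f_j$ is a nonnegative concave function of $U_j\in(0,1)$. It is therefore at least $\rho_j$ times its maximum, which means $V(x)-V(x^\circ)\le\ell_j(x)$.

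Put $\Delta(x)=\nabla V(x)-\nabla V(x^\circ)$. Since $\langle\nabla V(x^\circ),x-x^\circ\rangle=0$ on the line, (F3) gives $|\Delta|\le\sqrt{2\kappa\ell_j}$ there. As $U_j$ is conditionally uniform, the conditional mean $\bar\Delta$ satisfies $|\bar\Delta|\le C\sqrt\kappa$. Direct differentiation, using that $\partial_jV$ has conditional mean zero, gives
\[
\nabla\log f_j=\bar\Delta-\Delta,\qquad
\nabla U_j=\int_{-\infty}^{x_j}(\bar\Delta-\Delta)f_j=-\int_{x_j}^\infty(\bar\Delta-\Delta)f_j ,
\]
where the integrals are along the line. The first bound follows. For the second, integrate over the smaller tail and use $\int_0^\rho\sqrt{\log(1/u)}\,du\le C\rho\sqrt{\log(1/\rho)}$.

(iii) For a fixed interval $I$,
\[
\partial_i^2\log\int_Ie^{-V}dx_j=-\EE_I[\partial_i^2V]+\Var_I(\partial_iV),
\]
where the moments refer to the conditional law restricted to $I$. This is at least $-\kappa$ by \eqref{eq:hess}, and at most $0$ by (F1). Each of $\log U_j$ and $\log(1-U_j)$ is a difference of two such logarithms.
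\end{proof}

\subsection{Concentration of the pivots}

For a Lipschitz vector field $h$, let $\mathcal Dh=\langle h,\nabla V\rangle-\mathrm{div}\,h$. We write $\|\cdot\|$ for the Hilbert--Schmidt norm. The next lemma adapts two standard bounds for the Gaussian divergence \cite{UZ}.

\begin{lemma}\label{lem:div}
For bounded Lipschitz $h$,
\[
\EE^*(\mathcal Dh)^2\le\kappa\,\EE^*|h|^2+\EE^*\|\nabla h\|^2 .
\]
If $|h|\le1$ and $\|\nabla h\|\le\sqrt\kappa$ almost everywhere, then $\PP^*\{|\mathcal Dh|>2u\sqrt\kappa\}\le3e^{-u}$ for all $u>0$.
\end{lemma}

\begin{proof}
For smooth $h$ with bounded derivatives, two integrations by parts give
\[
\EE^*(\mathcal Dh)^2=\EE^*\Big[h^\top\nabla^2V\,h+\sum_{i,j}\partial_ih_j\,\partial_jh_i\Big].
\]
This proves the first bound, which extends to Lipschitz fields by mollification.

For the second, let $a=1/(2\sqrt\kappa)$. Since $\|a\nabla h\|\le1/2$, the map $x\mapsto x-ah(x)$ is a bi-Lipschitz bijection of $\mathbb R^m$. Thus
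\[
1=\int e^{-V(x-ah(x))}\det(I-a\nabla h(x))\,dx .
\]
By \eqref{eq:hess}, $V(x-ah)\le V(x)-a\langle h,\nabla V\rangle+1/8$. The power series of the logarithm gives
\[
\log\det(I-a\nabla h)\ge-a\,\mathrm{div}\,h-\|a\nabla h\|^2\ge-a\,\mathrm{div}\,h-1/4 .
\]
Hence $\EE^*e^{a\mathcal Dh}\le e^{3/8}<3/2$. Apply Markov's inequality to $h$ and to $-h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pivots}]
(a) By approximation in $L^2$, we may take each $g_j$ bounded with integral zero. Define
\[
G_j(u)=\int_u^1g_j=-\int_0^ug_j,\qquad a_j(u)=\frac{|G_j(u)|}{\rho(u)},\qquad h_j=\frac{G_j(U_j)}{f_j}.
\]
Since $\partial_jf_j=-f_j\partial_jV$, we have $h_j\partial_jV-\partial_jh_j=-\partial_j(h_jf_j)/f_j=g_j(U_j)$ almost everywhere. Therefore
\[
\mathcal Dh=\sum_jg_j(U_j).
\]
Also $\nabla h_j=-g_j(U_j)\nabla U_j/f_j-h_j\nabla\log f_j$. Lemma~\ref{lem:line} now gives
\begin{equation}\label{eq:field}
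|h_j|\le C\frac{a_j(U_j)}{\sqrt{\ell_j}},\qquad|\nabla h_j|\le C\sqrt\kappa\,\{|g_j(U_j)|+a_j(U_j)\}.
\end{equation}
In particular $h$ is bounded and Lipschitz. Hardy's inequality on each half of $(0,1)$ gives $\int a_j^2\le4\int g_j^2$. Part (a) follows from Lemma~\ref{lem:div}.

(b) Fix $s\in(0,1]$ and put
\[
t=s/2,\qquad\ell=\log(1/t),\qquad W(u)=\min\{1,t/\rho(u)\}^2,\qquad Q=mt+\sum_{j=1}^mW(U_j).
\]
Then $\int W\le4t$ and $\sqrt W\ge2t$. Take any $g$ with $0\le g\le W$. Construct $h$ as above, with $g_j=g-\int g$ for $j\in J$ and $g_j=0$ otherwise. Both $|g_j|$ and $a_j$ are at most $4\sqrt W$.

We have $W(U_j)/\ell_j\le C\{W(U_j)+t\}/\ell$. Indeed, if $\rho_j\le t^{1/4}$ then $\ell_j\ge\ell/4$, and otherwise $W(U_j)\le t^{3/2}\le Ct/\ell$. Moreover $W(U_j)$ is constant where $\rho_j<t$, and $\ell_j\le\ell$ elsewhere. By \eqref{eq:field} and Lemma~\ref{lem:line}(ii),
\[
|h|^2\le CQ/\ell,\qquad\|\nabla h\|^2\le C\kappa Q,\qquad|\nabla Q|\le CQ\sqrt{\kappa\ell}.
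\]
Thus $|h||\nabla Q|Q^{-3/2}\le C\sqrt\kappa$, and the field $\hat h=h/\sqrt Q$ satisfies
\[
|\hat h|\le C,\qquad\|\nabla\hat h\|\le C\sqrt\kappa,\qquad\big|\mathcal D\hat h-Q^{-1/2}\mathcal Dh\big|\le C\sqrt\kappa .
\]
Lemma~\ref{lem:div} then gives, for $u\ge1$,
\begin{equation}\label{eq:self}
\PP^*\Big\{\Big|\sum_{j\in J}\Big(g(U_j)-\int g\Big)\Big|>Cu\sqrt{\kappa Q}\Big\}\le3e^{-u}.
\end{equation}

Apply \eqref{eq:self} first with $g=W$ and all indices. Outside the exceptional event, $Q\le5mt+Cu\sqrt{\kappa Q}$, so $Q\le C(mt+\kappa u^2)$. Apply it next with $g=\one\{\rho\le t\}$. With probability at least $1-6e^{-u}$,
\[
\big|N_J(s)-|J|s\big|\le C\big(u\sqrt{\kappa ms}+\kappa u^2\big).
\]
Take $u=c\varepsilon\sqrt{ms/\kappa}$ with $c$ small. The deviation then exceeds $\varepsilon ms/4$ with probability at most $6e^{-u}$, a bound that is trivial if $u<1$.

Use this on the grid $s_k=\min\{1,s_0(1+\varepsilon/4)^k\}$, stopped when it reaches $1$. By monotonicity of $N_J$, the bounds on the grid imply that the supremum in (b) is at most $\varepsilon$. We may assume $u_0=c\varepsilon\sqrt{ms_0/\kappa}\ge1$. The failure probabilities then sum to at most
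\[
12\sum_{k\ge0}e^{-u_0(1+k\varepsilon/10)}\le Ce^{-u_0}/\varepsilon .\qedhere
\]
\end{proof}

\subsection{Results at a fixed level}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
If $R\ge1$ and $t_R=aR/m$, then
\begin{equation}\label{eq:fdp}
\FDP=a\,\frac{N_{H_0}(t_R)}{mt_R}.
\end{equation}
Part (a) follows from Theorem~\ref{thm:pivots}(b) with $s_0=qr/m$; the case $r>m$ is trivial.

For (b) and (c), consider critical values $bk/m$ for $k<r$ and $ak/m$ for $k\ge r$, where $b\le a$. On $\{R<r\}$, a rejected $p_i$ satisfies $\max(1,mp_i/b)\le R<r$. As in \cite{BY}, this gives
\[
\EE^*[\FDP\,\one\{R<r\}]\le m\int_0^{br/m}\min\Big(1,\frac b{mp}\Big)dp=b(1+\log r).
\]

For $\{R\ge r\}$, let $s_k=(ar/m)(1+\varepsilon/2)^k$ and
\[
Y_k=\frac{|N_{H_0}(s_k)-\EE^*N_{H_0}(s_k)|}{ms_k}.
\]
By \eqref{eq:fdp} and monotonicity, $\FDP\le a(1+\varepsilon/2)(1+\sup_kY_k)$ on this event. By Theorem~\ref{thm:pivots}(a),
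\[
\Big(\EE^*\sup_kY_k\Big)^2\le\sum_k\frac{C\kappa}{ms_k}\le\frac{C\kappa}{\varepsilon ar}.
\]
This is at most $(\varepsilon/3)^2$ if $r\ge C_0\kappa/(a\varepsilon^3)$, for an absolute constant $C_0$. For such $r$ and $\varepsilon\le1$,
\[
\EE^*[\FDP]\le b(1+\log r)+a(1+\varepsilon).
\]
Taking $a=b=q$, $\varepsilon=1$ and $r=\lceil C_0\kappa/q\rceil$ proves (b). For (c), take $C_1=3C_0$. The bound becomes $\varepsilon q+(1-2\varepsilon)(1+\varepsilon)q\le q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Let $b=1+\tau^{-2}$ and $z(\vartheta)=\Phi^{-1}(U_j(\vartheta))$. Represent the conditional law of $x_j$ at parameter $\vartheta$ as $\mathcal T(Z)$, with $Z$ standard normal. By (F2), $\mathcal T(Z)-b^{-1/2}Z$ is nondecreasing in $Z$. Hence
\[
U_j'(\vartheta)=\mathrm{Cov}\big(\one\{Z\le z(\vartheta)\},\mathcal T(Z)\big)\le-b^{-1/2}\varphi(z(\vartheta)).
\]
So $z'\le-b^{-1/2}$, an inequality of the kind proved in \cite{KL}. It implies
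\begin{equation}\label{eq:power}
|z(0)|\ge|\theta_j|/\sqrt b+\mathrm{sign}(\theta_j)\Phi^{-1}(U_j).
\end{equation}
Each of the $s$ coordinates therefore has $p_j\le qs/(2m)$ on the event $\{\mathrm{sign}(\theta_j)\Phi^{-1}(U_j)\ge-1\}$, whose probability exceeds $0.8$. By Theorem~\ref{thm:pivots}(a) and Chebyshev's inequality, at least $s/2$ of these events occur with probability at least $1-C\kappa/s$. In that case $R\ge s/2$. The remaining claims follow from Theorem~\ref{thm:fixed}(a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Select when $|\sum_j(T_j+\tau\xi_j)|\le\gamma$, where $\xi\sim\mathcal N(0,I)$. As $\gamma\to0$, $\Pi(t)/\gamma$ converges boundedly to a multiple of $\exp\{-(\sum_jt_j)^2/(2m\tau^2)\}$. The post-selection densities converge in $L^1$ and the pivots converge pointwise. The limit law is Gaussian with precision $I+\one\one^\top/(m\tau^2)$. Under it, the variables $\Phi^{-1}(U_j)$ are jointly Gaussian with unit variances and common correlation $1/(1+m\tau^2)$. The variance of their sum is
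\[
m\kappa\,\frac{m\tau^2}{1+m\tau^2}.
\]
Variances converge because every marginal is standard normal. This proves the first claim.

For the second, take $m\ge4A$ even and $\tau^2=4A/m$, so that $A\kappa\le m/2$. Let half of the coordinates be null. By \eqref{eq:power}, the others can be made so large that all their $p$-values are at most $q/2$ with probability at least $1-1/m$, for every $\gamma$. On that event $R\ge m/2$, and every $p$-value at most $q/2$ is rejected.

In the limit $\gamma\to0$, the null scores have a common Gaussian factor and the fixed correlation $1/(1+4A)$. Conditioning on a large value of the factor shows that at least half of the null $p$-values are below $q/2$ with probability bounded away from zero, uniformly in $m$. On both events together, $\FDP\ge1/3$. It remains to choose $\gamma$ small enough for each $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cv}]
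The event is contained in the union, over $\lambda\in\Lambda$, of the same event for the run with fixed penalty $\lambda$. For each $\lambda$, condition on the active set, the signs and $y-P_Ey$, and apply Theorem~\ref{thm:fixed}(a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $L=\log m$. The integral is at most $1$, so we may assume that $m$ is large and that $\kappa(\log L)^3/L$ is below a small absolute constant. Levels $q<1/L$ contribute at most $1/L$, so consider $q\ge1/L$. Set
\[
r=\lceil L^6\rceil,\qquad B=L^{15}.
\]

It is convenient to use the $2m$ \emph{one-sided values} $2U_j(0)$ and $2(1-U_j(0))$. Their $m$ smallest are the $p$-values. For any such value $v$, put $\tilde v=\max(v,m^{-3/2})$. This floor does not change BH at levels $q\ge1/L$. Define
\[
q_*(x)=\min_{r\le k\le m}m\tilde p_{(k)}(x)/k ,
\]
so that $R\ge r$ exactly when $q_*\le q$. Ties are broken by a fixed order throughout.

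\medskip\noindent\textbf{Step 1: many discoveries.}
Theorem~\ref{thm:fixed}(a), with $\varepsilon=1/L$ and $\kappa\le L$, gives
\begin{equation}\label{eq:many}
\EE^*[\FDP\,\one\{R\ge r\}]\le\pi_0q\,\PP^*\{q_*\le q\}+C/L .
\end{equation}

\medskip\noindent\textbf{Step 2: a representation for few discoveries.}
Let
\[
\mathcal Z(x)=\{i\in H_0:B<mp_i(x)\le2B\}.
\]
For $i\in\mathcal Z(x)$ and $0<u\le mp_i(x)$, let $x^i(u)$ be obtained from $x$ by moving $x_i$ further into the same tail until $mp_i=u$. Write $R_u$ for the number of BH rejections at $x^i(u)$, and put
\[
A_i(q)=\int_0^r\frac{\one\{u\le qR_u,\ R_u<r\}}{\max(R_u,1)}\,du\le r .
\]
This quantity depends only on $x_{-i}$ and on which tail contains $x_i$. Given $x_{-i}$, the variable $mp_i$ has density $1/(2m)$ in each tail. The probability that $i\in\mathcal Z$ with $x_i$ in a given tail is therefore $B/(2m)$. Since $i$ is rejected exactly when $mp_i\le qR$,
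\begin{equation}\label{eq:rep}
\EE^*[\FDP\,\one\{R<r\}]=\frac1B\,\EE^*\sum_{i\in\mathcal Z}A_i(q).
\end{equation}
Moreover $\EE^*|\mathcal Z|=\pi_0B$, and Theorem~\ref{thm:pivots}(a) gives
\begin{equation}\label{eq:Z}
\EE^*\big||\mathcal Z|/B-\pi_0\big|\le C\sqrt{\kappa/B}\le C/L .
\end{equation}

\medskip\noindent\textbf{Step 3: most moves barely increase the relevant $p$-values.}
Fix $x$ and $i\in\mathcal Z(x)$, and consider the motion from $x$ to $x^i(1/L)$. Along it, $|\partial_i\log p_i|\ge c\sqrt L$ by Lemma~\ref{lem:line}(i). Its length is thus at most $d=C_2(\log L)/\sqrt L$, for an absolute constant $C_2\ge1$. Put
\[
\eta=2\kappa d^2,\qquad\text{so that}\quad2/L\le\eta\le1/2 .
\]

By Lemma~\ref{lem:line}(ii), every one-sided value $v$ satisfies
\begin{equation}\label{eq:grad}
|\nabla\log v|\le C\sqrt{\kappa\log(4/v)} .
\end{equation}
So $\sqrt{\log(4/v)}$ changes by at most $C\sqrt\kappa\,d\le C$ along the motion. For large $m$, it follows that $\tilde v$ stays constant if $v(x)\le m^{-2}$.

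Call a value $v$ belonging to a coordinate $j\ne i$ \emph{unstable for $i$} if $v(x)>m^{-2}$ and the derivative of $\log v$ at $x$, in the direction of motion, exceeds $\kappa d$. Call it \emph{stable} otherwise. Of the two values belonging to $i$, call $p_i$ stable and $2-p_i$ unstable. The latter is not among the $m$ smallest values. By Lemma~\ref{lem:line}(iii), for $j\ne i$ the derivative changes by at most $\kappa d$ along the motion. Consequently:
\begin{itemize}
\item an unstable value never decreases along the motion;
\item a stable value satisfies $\tilde v(x^i(u'))\le e^\eta\,\tilde v(x^i(u))$ whenever $1/L\le u'\le u\le mp_i(x)$.
\end{itemize}
By \eqref{eq:grad}, each of the $m$ smallest values is unstable for at most $C\kappa L/(\kappa d)^2\le CL^2$ indices $i$.

Let $k_*\ge r$ attain the minimum that defines $q_*(x)$. Call $i\in\mathcal Z(x)$ \emph{regular} if none of the $r$ smallest values at $x$, and at most $k_*/L$ of the $k_*$ smallest, are unstable for $i$. Counting pairs shows that at most $CL^2(r+L)\le CL^8$ indices are not regular. They contribute at most $CL^8r/B\le C/L$ to \eqref{eq:rep}.

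For regular $i$, $1/L\le u'\le u\le r$ and $k\le r$, we claim that
\begin{align}
q_*(x^i(u))&\le e^{2\eta}q_*(x),\label{eq:qstar}\\
\tilde p_{(k)}(x^i(u'))&\le e^\eta\,\tilde p_{(k)}(x^i(u)).\label{eq:order}
\end{align}
At least $\max\{r,(1-1/L)k_*\}$ of the $k_*$ smallest values at $x$ are stable. At $x^i(u)$ they are at most $e^\eta\tilde p_{(k_*)}(x)$. Since $(1-1/L)^{-1}\le e^\eta$, this proves \eqref{eq:qstar}.

Inequality \eqref{eq:order} is immediate if the $k$ smallest values at $x^i(u)$ are all stable. Otherwise one of them is unstable. It was not among the $r$ smallest at $x$ and has not decreased, so $\tilde p_{(k)}(x^i(u))\ge\tilde p_{(r)}(x)$. The $r$ smallest values at $x$ are stable, so $\tilde p_{(k)}(x^i(u'))\le e^\eta\tilde p_{(r)}(x)$. This proves \eqref{eq:order}.

\medskip\noindent\textbf{Step 4: the contribution of a regular index.}
For $a>0$ and $u\in[1/L,r]$, define
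\[
S_a(u)=\max\Big\{k\le r:\min_{u\le u''\le r}\tilde p_{(k)}(x^i(u''))\le\frac{ak}m\Big\},\qquad
b_a(u)=\frac1{\max\{1,u,S_a(u)\}} .
\]
The function $S_a(u)$ is nonincreasing in $u$ and nondecreasing in $a$. If $R_u<r$, then \eqref{eq:order} gives
\[
S_{qe^{-\eta}}(u)\le R_u\le S_q(u).
\]
Wherever the integrand of $A_i(q)$ is nonzero, we thus have $1/R_u\le b_{qe^{-\eta}}(u)$ and $u\le qS_q(u)$, whence $b_q(u)=1/S_q(u)$. So on $[1/L,r]$ the integrand is at most
\[
\frac{\one\{u\le qS_q(u)\}}{\max\{S_q(u),1\}}+\big\{b_{qe^{-\eta}}(u)-b_q(u)\big\},
\]
and the second term is nonnegative.

The first term has integral at most $q$, by the monotonicity argument of \cite{BR}. Indeed, if the set $\{u:u\le qS_q(u)\}$ is nonempty with supremum $u_0$, then $S_q(u)\ge u_0/q$ for all $u<u_0$. Furthermore, if $q_*(x)\le qe^{-2\eta}$, then $R_u\ge r$ on $[1/L,r]$ by \eqref{eq:qstar}, and the integrand of $A_i(q)$ vanishes there. Hence
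\begin{equation}\label{eq:A}
A_i(q)\le\frac1L+q\,\one\{q_*(x)>qe^{-2\eta}\}+E_i(q),\qquad
E_i(q)=\int_{1/L}^r\big(b_{qe^{-\eta}}-b_q\big)\,du .
\end{equation}
A change of variables in $q$ gives
\[
\int_0^1\big\{b_{qe^{-\eta}}(u)-b_q(u)\big\}\,dq\le\frac{e^\eta-1}{\max(1,u)} .
\]
Therefore $\int_0^1E_i(q)\,dq\le2\eta(1+\log r)\le C\eta\log L$.

\medskip\noindent\textbf{Step 5: conclusion.}
Let $E(q)=B^{-1}\EE^*\sum_{i\text{ regular}}E_i(q)\ge0$. Since $\EE^*|\mathcal Z|\le B$, we have $\int_0^1E(q)\,dq\le C\eta\log L$. Equations \eqref{eq:rep}, \eqref{eq:Z} and \eqref{eq:A} give
\[
\EE^*[\FDP\,\one\{R<r\}]\le\pi_0q\,\PP^*\{q_*>qe^{-2\eta}\}+C/L+E(q).
\]
Adding \eqref{eq:many}, we obtain, for $q\ge1/L$,
\[
\FDR(q)-\pi_0q\le\PP^*\{q_*\le q<e^{2\eta}q_*\}+C/L+E(q).
\]
The right side is nonnegative. The variable $q_*$ does not depend on $q$, so the first term integrates over $(0,1)$ to at most $e^{2\eta}-1\le4\eta$. It follows that
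\[
\int_0^1\big(\FDR(q)-\pi_0q\big)_+\,dq\le C\eta\log L\le C\,\frac{\kappa(\log L)^3}L .
\]
The statement for a random level follows by averaging over $[q-\delta,q]$. \qed

\end{document}
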